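\documentclass[12pt]{amsart}
\usepackage{amssymb}

\newcommand{\cO}{\mathcal O}
\newcommand{\mJ}{\mathcal J}
\newcommand{\cA}{\mathcal A}
\newcommand{\cF}{\mathcal F}
\newcommand{\cG}{\mathcal G}
\newcommand{\cK}{\mathcal K}
\newcommand{\cP}{\mathcal P}
\newcommand{\cW}{\mathcal W}
\newcommand{\Q}{\mathbb Q}
\newcommand{\Z}{\mathbb Z}
\newcommand{\C}{\mathbb C}
\newcommand{\m}{\mathfrak m}
\DeclareMathOperator{\Spec}{Spec}
\DeclareMathOperator{\Supp}{Supp}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Pic}{Pic}
\DeclareMathOperator{\ord}{ord}
\DeclareMathOperator{\Div}{div}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{ex}[thm]{Example}
\newtheorem{que}[thm]{Question}
\newtheorem{say}[thm]{}
\newtheorem*{notation}{Notation}

\title[Frobenius splittings and complements]{Frobenius splittings and log canonical complements over abelian varieties}
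\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Schwede and Smith asked whether a complex projective variety whose reductions are Frobenius split for a dense set of primes is of Calabi--Yau type. We prove this, in every dimension, for varieties fibred over an abelian variety with generic fibre of Fano type. The main tool is a theorem of generic vanishing type for arbitrary line bundles on varieties of dense globally $F$-split type.
\end{abstract}

\maketitle
\tableofcontents

\section{Motivation}

\begin{say}[Motivation]
Let $X$ be a normal complex projective variety. Two implications are expected to hold.
\begin{itemize}
\item[(A)] If there is a log canonical pair $(X,\Gamma)$ with $K_X+\Gamma\sim_\Q0$, then the reductions of $X$ are Frobenius split for a dense set of primes.
\item[(B)] If the reductions of $X$ are Frobenius split for a dense set of primes, then there is a log canonical pair $(X,\Gamma)$ with $K_X+\Gamma\sim_\Q0$.
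\end{itemize}
Statement (A) is a question about ordinary primes. Its refinement for ideals is the conjecture of Fujino, Schwede and Takagi on non-lc ideals and non-$F$-pure ideals \cite[Section 15]{FST}.

Statement (B) is \cite[Question 7.1]{SS}. When the boundary is given in characteristic zero, the passage from $F$-purity to log canonicity is well understood (\cite{HW}, \cite[Section 15]{FST}). In (B) the boundary has to be constructed. A splitting in characteristic $p$ gives a member of $|(1-p)K|$, and these divisors do not form a bounded family.
\end{say}

Numerical arguments cannot prove (B). Let $X$ be the ruled surface over an elliptic curve given by the non-split extension of $\cO$ by $\cO$. Then $-K_X$ is nef, but the only member of $|-K_X|_\Q$ is a section with coefficient two. Any proof of (B) has to explain why Frobenius splittings exclude this kind of unipotent twisting. We give such an explanation over abelian varieties. We then show that unipotent twisting is the only obstruction when the fibres are of Fano type.

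\section{Introduction}

A \emph{pair} $(X,\Delta)$ consists of a normal projective variety and an effective $\Q$-divisor. We do not assume that $K_X+\Delta$ is $\Q$-Cartier. The pair is of \emph{Calabi--Yau type} if there is a $\Q$-divisor $\Gamma\ge\Delta$ such that $(X,\Gamma)$ is lc and $K_X+\Gamma\sim_\Q0$. It is of \emph{Fano type} if there is $\Gamma\ge\Delta$ such that $(X,\Gamma)$ is klt and $-(K_X+\Gamma)$ is ample.

In characteristic $p$, the pair is \emph{globally $F$-split} if
\[
\cO_X\to F^e_*\cO_X(\lceil(p^e-1)\Delta\rceil)
\]
splits for some $e\ge1$. A complex pair is of \emph{dense globally $F$-split type} if, for a model over a finitely generated $\Z$-subalgebra $\Lambda\subset\C$, this holds over a dense set of closed points of $\Spec\Lambda$.

The following is our main result.

\begin{thm}\label{main}
Let $(X,\Delta)$ be a complex pair of dense globally $F$-split type. Let $f:X\to A$ be a morphism to an abelian variety with $f_*\cO_X=\cO_A$. Assume that the geometric generic fibre $(F,\Delta|_F)$ is of Fano type. Then $(X,\Delta)$ is of Calabi--Yau type.
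\end{thm}

There is no restriction on the dimensions of $A$ and $F$ or on the degenerate fibres. We do not assume that $-(K_X+\Delta)$ is nef, that it has a Zariski decomposition, or that a multiple of it is effective.

The second result needs no assumption on the fibres. Put $\hat A=\Pic^0(A)$. For a coherent sheaf $\cW$ on $A$, let $\cW^{\mathrm{tw}}\subset\cW$ be the sum of the images of all maps $\alpha\to\cW$ with $\alpha\in\hat A$. We call it the subsheaf generated by \emph{twisted sections}. The notion of a GV-sheaf is recalled in \ref{GV}.

\begin{thm}\label{twisted}
Let $X$ be a normal complex projective variety of dense globally $F$-split type, and let $f:X\to A$ be a morphism to an abelian variety with $f_*\cO_X=\cO_A$. Let $L$ be any line bundle on $X$.
\begin{enumerate}
\item Every irreducible component of
\[
V^0(L)=\{\alpha\in\hat A\mid H^0(X,L\otimes f^*\alpha)\ne0\}
\]
is a translate of an abelian subvariety.
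\item Every GV-subsheaf of $f_*L$ is contained in $(f_*L)^{\mathrm{tw}}$.
\end{enumerate}
\end{thm}

On an arbitrary smooth projective variety, statements of this kind are known for canonical and pluricanonical bundles. They come from the work of Green and Lazarsfeld and from the Chen--Jiang decomposition (\cite{GL}, \cite{CJ}, \cite{LPS}), and they rest on Hodge theory. In Theorem \ref{twisted} the line bundle is arbitrary, and Frobenius splittings take the place of Hodge theory.

Statement (B) was proved for surfaces by Gongyo and Takagi \cite{GT}, and for $\Q$-factorial Mori dream spaces by Gongyo, Okawa, Sannai and Takagi \cite{GOST}. Mori dream spaces have irregularity zero, so Theorem \ref{main} is complementary to the latter result. We do not prove (B) in general. In particular, we obtain nothing new for rationally connected varieties. We also do not treat (A), or the companion question for $F$-regularity, for which see \cite{AA}.

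Several ideas are taken from elsewhere. The Albanese morphism of an $F$-split variety was studied by Ejiri \cite{Ej}, and generic vanishing in characteristic $p$ by Hacon and Patakfalvi \cite{HP}. The relation between generation of a sheaf and the scheme structure of its Fourier--Mukai transform appears in \cite{Pa}. Lemma \ref{key} uses the transfer and the norm of modular invariant theory. The combination of Diophantine approximation and bounded complements in Section \ref{sec-fibre} follows \cite{LXZ}, and the use of valuation ideals there follows \cite{JM}.

The paper has two parts. Part 1 proves Theorem \ref{twisted}. Section \ref{sec-Q} recalls the sheaf which parametrizes twisted sections, and Section \ref{sec-p} shows that its sections are determined by their values at points. Section \ref{sec-tw} deduces the theorem.

Part 2 proves Theorem \ref{main}. In Section \ref{sec-approx} we construct boundaries which are Calabi--Yau up to a small error pulled back from $A$. Section \ref{sec-van} contains the vanishing theorem that we need. In Section \ref{sec-fibre} we choose a complement on the generic fibre, and in Section \ref{sec-proof} we show that it lies in a GV-sheaf. Section \ref{sec-app} contains applications and examples.

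\begin{notation}
A \emph{reduction} is a geometric fibre of a model over a closed point of $\Spec\Lambda$. We enlarge and localize $\Lambda$ freely, so that any given finite set of data has good reduction. We write $|N|_\Q$ for the set of effective $\Q$-divisors $\Q$-linearly equivalent to $N$.

The log discrepancy of a valuation $v$ with respect to $(X,B)$ is $\ell_{X,B}(v)$. When $B$ need not be effective, we say sub-lc and sub-klt. We write $\mJ(X,D;\|E\|)$ for the asymptotic multiplier ideal of a big $\Q$-divisor $E$ on $(X,D)$, as in \cite{La}. Throughout, $g=\dim A$.
\end{notation}

\part{Twisted sections}

\section{The sheaf of twisted sections}\label{sec-Q}

\begin{say}[The sheaf $Q$]
Let $\cP$ be the normalized Poincar\'e bundle on $A\times\hat A$. For a coherent sheaf $\cW$ on $A$, there is a coherent sheaf $Q(\cW)$ on $\hat A$ with
\[
\Hom(Q(\cW),N)=H^0(A\times\hat A,\ p_1^*\cW\otimes\cP\otimes p_2^*N)
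\]
for all quasi-coherent $N$ \cite[7.7.6]{EGA}. It is contravariant in $\cW$, and
\[
Q(\cW)\otimes k(\alpha)=H^0(A,\cW\otimes\alpha)^\vee .
\]
If $\cW=f_*L$, the same sheaf is obtained from the line bundle $L\otimes\cP$ on $X\times\hat A$. This description commutes with base change, hence with reduction. The support of $Q(f_*L)$ is $V^0(L)$.
\end{say}

\begin{say}[GV-sheaves]\label{GV}
By Mukai's theorem,
\[
\Psi(\cW)=R\mathcal Hom\bigl(Rp_{2*}(p_1^*\cW\otimes\cP),\cO_{\hat A}\bigr)
\]
is an anti-equivalence of derived categories. For a sheaf $\cW$, the complex $\Psi(\cW)$ lies in degrees $\le0$, and its cohomology in degree zero is $Q(\cW)$. One calls $\cW$ a \emph{GV-sheaf} if $\Psi(\cW)=Q(\cW)$. In particular, a nonzero GV-sheaf satisfies $H^0(A,\cW\otimes\alpha)\neq0$ for some $\alpha$.

We use Hacon's criterion (\cite[Theorem 1.2]{Ha}, see also \cite{PP}). Suppose that $H^i(A',u^*\cW\otimes H')=0$ for all $i>0$, all isogenies $u:A'\to A$ and all ample line bundles $H'$. Then $\cW$ is a GV-sheaf.
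\end{say}

\begin{say}[Ordinary abelian varieties]\label{ordinary}
Let $A$ be ordinary over an algebraically closed field $k$ of characteristic $p$, and let $\Pi\simeq\Z_p^g$ be its $p$-adic Tate module. A finite quotient $G$ of $\Pi$ gives an \'etale isogeny $u:A_G\to A$ with group $G$. The kernel of the dual isogeny is the Cartier dual $\Spec k[G]$ \cite[Section 15]{Mu}. These kernels exhaust the formal group of $\hat A$, so
\[
\widehat\cO_{\hat A,0}=k[[\Pi]].
\]
Under this identification $u_*\cO_{A_G}=p_{1*}(\cP\otimes p_2^*k[G]^\vee)$, compatibly with the action of $G$. Put $X_G=X\times_AA_G$, and let $\widehat Q$ be the completed stalk of $Q(f_*L)$ at $0$. We obtain isomorphisms of $\Pi$-modules
\begin{equation}\label{eq-dual}
H^0(X_G,L)=\bigl(\widehat Q\otimes_{k[[\Pi]]}k[G]\bigr)^\vee,
\end{equation}
compatible with change of $G$.
\end{say}

\section{Frobenius splittings and \'etale $p$-covers}\label{sec-p}

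We start with an algebraic lemma.

\begin{lem}\label{key}
Let $\cA=\bigoplus_{m\ge0}\cA_m$ be a commutative graded algebra over a field of characteristic $p$. Let an abelian pro-$p$ group $\Pi$ act on $\cA$ by graded algebra automorphisms, with open stabilizers. Let $\m$ be the augmentation ideal of $\Pi$. Assume the following.
\begin{enumerate}
\item There are additive $\Pi$-equivariant maps $\varphi:\cA_{pm}\to\cA_m$ with $\varphi(a^p)=a$.
\item $\m^N\cA_1=\m^{N+1}\cA_1$ for some $N\le p-1$.
\end{enumerate}
Then $\cA_1=\cA_1^\Pi+\m^N\cA_1$.
\end{lem}

\begin{proof}
Put $\mathcal I=\bigcap_j\m^j\cA$, so that $\mathcal I_1=\m^N\cA_1$. For $\gamma\in\Pi$ we have
\[
x\cdot(\gamma-1)y=(\gamma-1)\bigl((\gamma^{-1}x)y\bigr)+\bigl((\gamma^{-1}-1)x\bigr)y .
\]
By induction on $j$, if $\m^dx=0$, then $x\cdot\m^j\cA\subset\m^{j-d+1}\cA$. Every element of $\cA$ is killed by a power of $\m$. Hence $\mathcal I$ is a graded ideal. It is preserved by $\Pi$ and by $\varphi$. So $\mathcal B=\cA/\mathcal I$ inherits both structures, and $\m^N\mathcal B_1=0$.

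We claim that $\Pi$ acts trivially on $\mathcal B_1$. Otherwise there are $\gamma\in\Pi$ and $a,h\in\mathcal B_1$ with $a\ne0$, $\gamma a=a$ and $\gamma h=h+a$. Since $(\gamma-1)^{p-1}=\sum_{i=0}^{p-1}\gamma^i$, we have
\[
(\gamma-1)^{p-1}(ah^{p-1})=a\sum_{i=0}^{p-1}(h+ia)^{p-1}=-a^p .
\]
Applying $\varphi$ gives
\[
a=-(\gamma-1)^{p-1}\varphi(ah^{p-1})\in\m^{p-1}\mathcal B_1=0.
\]
This contradiction proves the claim.

Now let $s\in\cA_1$. Its orbit has $p^e$ elements for some $e$. Let $\nu\in\cA_{p^e}^\Pi$ be their product. By the claim, $\nu\equiv s^{p^e}$ modulo $\mathcal I$. Therefore $\varphi^e(\nu)$ is invariant and congruent to $s$ modulo $\mathcal I_1$.
\end{proof}

The bound $N\le p-1$ will come from characteristic zero.

\begin{prop}\label{reduced}
In the situation of Theorem \ref{twisted}, put $Q=Q(f_*L)$. Let $q$ be a section of $Q$ on an open set $U\subset\hat A$. If the image of $q$ in $Q\otimes k(\alpha)$ is zero for every closed point $\alpha\in U$, then $q=0$.
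\end{prop}

\begin{proof}
Suppose that $q\ne0$. After shrinking, $U=\Spec R$, and $\Supp q$ is a smooth irreducible subvariety $Z$ of dimension $r$, with prime ideal $I$. Put $T=H^0_I(Q)$. Then $q\in T$, and $I^NT=0$ for some $N$. By prime avoidance there is $y\in I$ which is a nonzerodivisor on $Q/T$. Consider the exact sequences
\begin{equation}\label{eq-two}
0\to Rq\to Q\to Q_1\to0,\qquad 0\to Q/T\xrightarrow{\ y\ }Q/T\to Q_2\to0 .
\end{equation}

We spread these data out. By generic freeness, after shrinking the model of $U$ we may assume that $\operatorname{gr}_IQ_1$ and $\operatorname{gr}_IQ_2$ are flat over $R/I$, on the model and on its reductions. Choose $\alpha\in Z(\C)$. Replacing $L$ by $L\otimes f^*\alpha$, we may assume that $\alpha=0$.

Now pass to a globally $F$-split reduction of characteristic $p>N$, keeping the notation. The sequences \eqref{eq-two} remain exact. The germ of $q$ at $0$ is nonzero and lies in $\m_0Q$. Since $f_*\cO_X=\cO_A$, the variety $A$ is $F$-split, hence ordinary.

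We use \ref{ordinary}. Choose a basis $\gamma_1,\dots,\gamma_g$ of $\Pi$ and put $t_i=\gamma_i-1$. These are formal coordinates at $0$. After reordering, $t=(t_1,\dots,t_r)$ restricts to a system of coordinates on $Z$. Let $\bar\Pi$ be the quotient of $\Pi$ by the closed subgroup generated by $\gamma_1,\dots,\gamma_r$. Put
\[
\bar Q=\widehat Q/(t)\widehat Q .
\]
This is a module over $k[[\bar\Pi]]=k[[\Pi]]/(t)$. The maximal ideal $\m$ of this ring is generated by the image of $I$.

By flatness of the graded pieces, $t$ is a regular sequence on $\widehat Q_i/I^j\widehat Q_i$ for all $j$, hence on $\widehat Q_i$. So the completions of the sequences \eqref{eq-two} stay exact modulo $t$. The first sequence and Nakayama's lemma show that the image $\bar q\in\bar Q$ is nonzero. The second shows that $(\widehat Q/\widehat T)/(t)$ has no $\m$-torsion. Thus $H^0_\m(\bar Q)$ is the image of $\widehat T$. We obtain
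\[
0\ne\bar q\in H^0_\m(\bar Q)\cap\m\bar Q,\qquad \m^NH^0_\m(\bar Q)=0 .
\]

Put
\[
\cA_m=\varinjlim_G H^0(X_G,L^{\otimes m}),
\]
where $G$ runs over the finite quotients of $\bar\Pi$. A Frobenius splitting of $X$ pulls back to compatible $G$-equivariant splittings of the \'etale covers $X_G$. This gives maps $\varphi$ as in Lemma \ref{key}(1).

By \eqref{eq-dual}, $\cA_1$ is the Matlis dual of $\bar Q$. Hence $\m^j\cA_1$ is the annihilator of $\{z\in\bar Q\mid\m^jz=0\}$. It follows that $\m^N\cA_1=\m^{N+1}\cA_1$, and that this space annihilates $\bar q$. The invariants $\cA_1^{\bar\Pi}$ annihilate $\m\bar Q$, so they annihilate $\bar q$ too. By Lemma \ref{key}, all of $\cA_1$ annihilates $\bar q$. This contradicts $\bar q\ne0$.
\end{proof}

\section{Linearity and generation}\label{sec-tw}

\begin{proof}[Proof of Theorem \ref{twisted}]
(1) Let $Z$ be a component of $V^0(L)$. Choose a general point $\alpha\in Z$. On a neighbourhood $Z^\circ$ of $\alpha$ in $Z$ there is a family of sections $a_z\in H^0(X,L\otimes f^*z)$ with $a_\alpha\ne0$.

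Pass to a general $F$-split reduction, with splitting $\varphi$. This preserves $\dim(Z+Z)$ and the equality $\dim_\alpha V^0(L)=\dim Z$. Let $S$ be an irreducible component, through $s_0=(\alpha,\dots,\alpha;\alpha)$, of
\[
\{(z_1,\dots,z_p;\beta)\in(Z^\circ)^p\times\hat A\mid p\beta=z_1+\dots+z_p\}.
\]
Multiplication by $p$ is finite and flat, so $S$ dominates $(Z^\circ)^p$. Hence the image of $S$ in $\hat A$ has dimension at least $\dim(Z+Z)$.

Let $\mathcal L$ be the line bundle on $X\times S$ with fibres $L\otimes f^*\beta$. The product $a_{z_1}\cdots a_{z_p}$ is a section of
\[
\mathcal L^{\otimes p}=(F_X\times\mathrm{id})^*(\mathrm{id}\times F_S)^*\mathcal L,
\]
where we suppress the Frobenius twists of the ground field. Applying $\varphi$ on the first factor gives a section of $(\mathrm{id}\times F_S)^*\mathcal L$. Its value at $s_0$ is $\varphi(a_\alpha^p)=a_\alpha\ne0$. So a neighbourhood of $s_0$ maps into $V^0(L)$.

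Therefore $\dim(Z+Z)=\dim Z$, in characteristic zero as well. Translating so that $0\in Z$, we get $Z+Z=Z$. Thus $Z$ is an abelian subvariety.

(2) Put $\cW=f_*L$ and let $\cG\subset\cW$ be a GV-sheaf. Suppose that $\cG\not\subset\cW^{\mathrm{tw}}$. By Krull's intersection theorem, there is a map $\lambda:\cW\to\mathcal T$ to a sheaf of finite length which is zero on $\cW^{\mathrm{tw}}$ and nonzero on $\cG$.

The fibre at $\alpha$ of $Q(\mathcal T)\to Q(\cW)$ is dual to $H^0(\cW\otimes\alpha)\to H^0(\mathcal T\otimes\alpha)$, so it is zero. By Proposition \ref{reduced}, the map $Q(\mathcal T)\to Q(\cW)$ is zero. Hence so is the composite $Q(\mathcal T)\to Q(\cG)$. Both $\mathcal T$ and $\cG$ are GV-sheaves, so this composite is $\Psi(\lambda|_\cG)$. Since $\Psi$ is faithful, $\lambda|_\cG=0$, a contradiction.
\end{proof}

\part{Log canonical complements}

\section{Approximate complements}\label{sec-approx}

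In this section $(X,\Delta)$ is of dense globally $F$-split type, $d=\dim X$, and $f:X\to A$ satisfies $f_*\cO_X=\cO_A$. Put
\[
L=-(K_X+\Delta).
\]

\begin{say}[Passing to a resolution]
Let $\pi:Y\to X$ be a projective resolution. Choose a Cartier divisor $C\ge L$ and put
\[
L_Y=\pi^*C-\pi_*^{-1}(C-L),\qquad B=-K_Y-L_Y .
\]
Then $\pi_*B=\Delta$. If $D=L+\frac1m\Div(h)$ is effective, then so is
\[
D_Y=L_Y+\tfrac1m\Div(h)=\pi^*(D+C-L)-\pi_*^{-1}(C-L).
\]
Moreover $K_Y+B+D_Y=\pi^*(K_X+\Delta+D)$. The same holds on the reductions.

Fix a very ample divisor $M$ on $Y$ and put $M_0=K_Y+(d+1)M$. We use the same letter for a divisor on $A$ and for its pullbacks.
\end{say}

\begin{lem}\label{transfer}
Let $G$ be an effective divisor on $A$, and let $\mu\ge1$ bound its multiplicities at all points. For every $m\ge1$ such that $mL_Y$ is integral, there is $D_m\in|mL_Y+M_0|$ such that $(Y,B+\frac1\mu G+\frac1mD_m)$ is sub-lc.
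\end{lem}

\begin{proof}
Fix $m$, and take a general globally $F$-split reduction with $p\nmid\mu$. After iterating, the splitting is a map $\varphi:F^e_*\cO_X\to\cO_X$ with $\mu\mid p^e-1$. Its divisor is $\Delta+D$ with $D\in|L|_\Q$.

The induced splitting $\psi$ of $A$ generates $\mathcal Hom(F^e_*\cO_A,\cO_A)$, because $\omega_A$ is trivial. Let $h$ be a local equation of $G$ at $z\in A$. Then $h^{(p^e-1)/\mu}$ has order less than $p^e$, so it does not lie in $\m_z^{[p^e]}$. Hence $\psi(h^{(p^e-1)/\mu}h')$ is a unit at $z$ for some $h'$.

It follows that $(X,\Delta+D+\frac1\mu G)$ is locally sharply $F$-pure. By \cite[Theorem 3.3]{HW} it is lc. So
\begin{equation}\label{eq-HW}
\ord_ED_Y\le\ell_{Y,B+G/\mu}(E)
\end{equation}
for every prime divisor $E$ over $Y$.

Let $\tau(\cdot)$ denote the test ideal. By \cite[Theorem 4.3]{Sc}, the sheaf $\tau(mD_Y)\otimes\cO_Y(mL_Y+M_0)$ is globally generated. For divisible $j$, subadditivity \cite[Theorem 6.10]{HY} gives
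\[
\cO_Y(-jmD_Y)=\tau(jmD_Y)\subset\tau(mD_Y)^j .
\]
So the base ideal $\mathfrak b$ of $|mL_Y+M_0|$ is nonzero and satisfies $\ord_E\mathfrak b\le m\ord_ED_Y$.

Since $m$ is fixed, this linear system, its base ideal and a log resolution commute with general reduction. Apply \eqref{eq-HW} to the finitely many relevant divisors on the log resolution. We find that $(Y,B+\frac1\mu G,\mathfrak b^{1/m})$ is sub-lc in characteristic zero. A general member $D_m$ has the required property.
\end{proof}

\begin{prop}\label{approx}
Under the assumptions of Theorem \ref{main}, there is a very ample divisor $H$ on $A$ with the following property. For every rational $\tau>0$ there is $D_\tau\in|L+\tau H|_\Q$ such that $(X,\Delta+D_\tau)$ is klt.
\end{prop}

\begin{proof}
Average a log Fano boundary on $F$ over its Galois conjugates, and spread it out over an affine open set $U\subset A$. Pull it back to $Y$ and apply Kodaira's lemma. We obtain a rational number $\epsilon>0$ and a sub-klt pair $(Y_U,B_1)$ with $\pi_*B_1\ge\Delta|_{X_U}$ and $K_{Y_U}+B_1+\epsilon M\sim_\Q0$.

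Take a sufficiently large effective very ample divisor $H$ containing $A\setminus U$. Adding a suitable divisor supported over $H$ to the closure of $B_1$, we get $B_2$ on $Y$ such that
\[
K_Y+B_2+\epsilon M\sim_\Q H,\qquad\pi_*B_2\ge\Delta,
\]
and $(Y,B_2)$ is sub-klt over $A\setminus H$. For large $N$, the pair $(Y,B_2-NH)$ is sub-klt everywhere.

Apply Lemma \ref{transfer} with $G=H$. Let $0<\tau<1$ satisfy $\tau N/(1-\tau)\le1/\mu$. Choose $m$ such that $\tau\epsilon M-\frac{1-\tau}mM_0$ is ample, and let $M'$ be a general member of its $\Q$-linear system. Put
\[
B_\tau=(1-\tau)\Bigl(B+\frac{\tau N}{1-\tau}H+\frac1mD_m\Bigr)+\tau(B_2-NH)+M'.
\]
Then $(Y,B_\tau)$ is sub-klt, $K_Y+B_\tau\sim_\Q\tau H$, and $\pi_*B_\tau\ge\Delta$. Take $D_\tau=\pi_*B_\tau-\Delta$. For larger $\tau$, add a general $\Q$-divisor pulled back from $A$.
\end{proof}

\begin{say}[Reduction to the $\Q$-factorial case]\label{setup}
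From now until the end of Section \ref{sec-proof}, we work under the assumptions of Theorem \ref{main}. By Proposition \ref{approx} and \cite[Corollary 1.4.3]{BCHM}, $X$ has a small $\Q$-factorialization. Passing to it changes neither the assumptions nor the conclusion. So we assume that $X$ is $\Q$-factorial.

Then $(X,\Delta)$ is klt. The divisor $L$ is pseudo-effective and $f$-big. Hence $L+\tau H$ is big for every $\tau>0$.
\end{say}

\section{A vanishing theorem}\label{sec-van}

\begin{lem}\label{vanishing}
Let $D$ be an effective $\Q$-divisor and $N$ a Cartier divisor on $X$. Assume that $N-(K_X+D)\equiv bL$ for a rational number $b>0$. For rational $\beta>0$ put
\[
\cF_\beta=f_*\bigl(\cO_X(N)\otimes\mJ(X,D;\|bL+\beta H\|)\bigr).
\]
\begin{enumerate}
\item For every $k\ge1$, the sheaf $[k]^*\cF_\beta\otimes\cO_A((\lceil k^2\beta\rceil+g)H)$ is globally generated.
\item For $0<\beta\ll1$, the sheaf $\cF_\beta$ is independent of $\beta$ and is a GV-sheaf.
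\end{enumerate}
\end{lem}

\begin{proof}
Since $bL+\beta H$ is big, the multiplier ideal equals $\mJ(X,D+E)$ for an effective $\Q$-divisor $E$ with $bL+\beta H-E$ ample.

Let $u:A'\to A$ be an isogeny, and let $H'$ be a line bundle such that $H'-\beta u^*H$ is nef. Apply Nadel vanishing on the \'etale cover $X\times_AA'$. Taking $H'$ sufficiently ample shows that the higher direct images vanish. The Leray spectral sequence then gives, for every such $H'$,
\begin{equation}\label{eq-van}
H^i(A',u^*\cF_\beta\otimes H')=0\qquad(i>0).
\end{equation}
Since $[k]^*H\equiv k^2H$, Castelnuovo--Mumford regularity gives (1).

The sheaves $\cF_\beta$ decrease as $\beta$ decreases. For $\beta\le1$ they become globally generated after twisting by $(g+1)H$. So they stabilize. Given $u$ and an ample $H'$, we may take $\beta$ so small that \eqref{eq-van} applies. Now (2) follows from Hacon's criterion.
\end{proof}

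\section{A complement on the generic fibre}\label{sec-fibre}

An arbitrary complement of the generic fibre need not extend to $X$, even approximately. In this section we select one whose lc places include all those imposed by $X$.

\begin{say}[Valuations]\label{val}
Let $K=\C(A)$, so that $F$ is a variety over $\bar K$. We use real valuations of $\bar K(F)$ which are trivial on $\bar K$. Write $\ell=\ell_{F,\Delta|_F}$. We consider only valuations with $\ell(v)<\infty$.

The set $\cK=\{v\mid\ell(v)\le1\}$, including the trivial valuation, is compact. Indeed, log discrepancy is lower semicontinuous on the Berkovich space of $F$ and is infinite at points which are not valuations (see \cite{JM} and \cite[Appendix A]{BJ}).

For rational $\tau>0$ put
\[
\sigma_\tau(v)=\inf\{v(D|_F)\mid D\in|L+\tau H|_\Q\}.
\]
This increases as $\tau$ decreases. Put
\[
\sigma=\lim_{\tau\to0}\sigma_\tau,\qquad a=\ell-\sigma .
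\]
Proposition \ref{approx} gives $a\ge0$. Since $(X,\Delta+D_1)$ is klt, there is $c>0$ with $v(D_1|_F)\le(1-c)\ell(v)$ for all $v$. By convexity in $\tau$,
\begin{equation}\label{eq-slack}
\ell-\sigma_\tau\ge(1-\tau)a+c\tau\ell\qquad(0<\tau<1).
\end{equation}
\end{say}

\begin{lem}\label{cont}
The functions $\sigma_\tau$ and $\sigma$ are continuous on $\cK$. Moreover, let $w$ be a section of a line bundle on the generic fibre, and let $b>0$ be rational. Assume that for some $\eta>0$ we have
\[
v(w)+\ell(v)\ge b\sigma_\tau(v)+\eta\ell(v)\qquad\text{for all }v\in\cK .
\]
Then $w$ lies in $\mJ(X,\Delta;\|b(L+\tau H)\|)$ along the generic fibre.
\end{lem}

\begin{proof}
Let $W\to X$ be a resolution, and let $mL$ be Cartier. Let $\mathfrak j_{m,\tau}$ be the restriction of $\mJ(W;\|m(L+\tau H)\|)$ to the geometric generic fibre. By \cite[Proposition 6.2]{JM},
\[
v(\mathfrak j_{m,\tau})\le m\sigma_\tau(v)\le v(\mathfrak j_{m,\tau})+C\ell(v).
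\]
Here $C$ is independent of $m$ and $\tau$; it compares log discrepancies on the resolution with those of the klt pair $(F,\Delta|_F)$.

By Nadel vanishing, for fixed $m$ the ideals $\mathfrak j_{m,\tau}$ become globally generated after a twist independent of $\tau$. So they stabilize as $\tau\to0$. Thus $\sigma_\tau$ and $\sigma$ are uniform limits of continuous functions on $\cK$.

Let $\mathfrak b_j$ be the base ideal of $|j!(L+\tau H)|$, restricted to $F$. The continuous functions $v(\mathfrak b_j)/j!$ decrease to $\sigma_\tau$. By Dini's theorem they converge uniformly on $\cK$. By homogeneity, for large $j$ we have $v(w)+\ell(v)>b\,v(\mathfrak b_j)/j!$ for all divisorial $v$. This proves the second assertion.
\end{proof}

\begin{say}[Choice of the complement]\label{choice}
By a \emph{complement} we mean $\Theta\in|L|_F|_\Q$ such that $(F,\Delta|_F+\Theta)$ is lc. Its \emph{lc places} are the valuations $v$ with $v(\Theta)=\ell(v)$.

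We use Birkar's theorem \cite[Theorem 1.7 and 6.1]{Bi} in the following form. There is an integer $n_0\ge1$, depending only on $\dim F$ and the coefficients of $\Delta$, with this property. Let $V$ be a variety of Fano type of dimension $\dim F$. Let $(V,B_0)$ be of Calabi--Yau type, and assume that each coefficient of $B_0$ is a coefficient of $\Delta$ or has the form $1-1/j$. Then there is $B^+\ge B_0$ such that $(V,B^+)$ is lc and $n_0(K_V+B^+)\sim0$.

Fix a multiple $n$ of $n_0$ such that $nL$ is Cartier. Let $\mathcal E$ be the set of prime divisors $E$ over $F$ with
\[
a(\ord_E)<\frac1{n_0+1}.
\]
Let $S\subset\mathcal E$ be finite. For all small $\tau$ and all $D\in|L+\tau H|_\Q$, we have
\begin{equation}\label{eq-small}
\ell_{F,(\Delta+D)|_F}(E)<\frac1{n_0+1}\qquad(E\in S).
\end{equation}
Apply this to $D_\tau$. By \cite[Corollary 1.4.3]{BCHM}, there is a $\Q$-factorial model $F_S\to F$ which extracts exactly the exceptional members of $S$. It is of Fano type.

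Apply Birkar's theorem to the smallest boundary on $F_S$ which contains the strict transform of $\Delta|_F$ and has coefficients at least $1-1/(n_0+1)$ along $S$. The resulting $B^+$ has coefficient one along $S$. So there is a section $w\in H^0(F,nL)$ such that $\frac1n\Div(w)$ is a complement having every member of $S$ as an lc place.

The space
\[
V_{\mathcal E}=\{w\in H^0(F,nL)\mid\ord_Ew\ge n\ell(E)\text{ for all }E\in\mathcal E\}
\]
is already cut out by finitely many $E$. Hence its general member defines a complement. It is Galois invariant, so it is defined over $K$. We may therefore fix
\[
w\in V_{\mathcal E}\cap H^0(X_K,nL)
\]
such that $\Theta=\frac1n\Div(w)$ is a complement. Put $a_w(v)=\ell(v)-v(\Theta)$. Then $0\le a_w\le\ell$, and $a_w$ vanishes on $\mathcal E$.
\end{say}

\begin{prop}\label{places}
If $a(v)=0$, then $a_w(v)=0$.
\end{prop}

\begin{proof}
For a finite set $S\subset\mathcal E$, let $a_S(v)$ be the supremum of $\ell(v)-v(\Theta')$ over all complements $\Theta'$ which have the members of $S$ as lc places. Then $a_w\le a_S\le\ell$, and $a_S$ decreases when $S$ grows.

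On a cone of monomial valuations of a log resolution of $(F,\Delta|_F)$, the function $\ell$ is linear and the value of an effective divisor is concave. So $a$ and $a_S$ are convex on such cones.

\smallskip
\emph{Step 1. If $u$ is quasi-monomial and $a(u)=0$, then $a_S(u)=0$ for some $S$.}

Represent $u$ by a weight vector whose entries are linearly independent over $\Q$. The homogeneous convex function $a$ is Lipschitz on a conical neighbourhood of $u$. By Diophantine approximation \cite[Lemma 2.7]{LX}, $u$ is a nonnegative combination of integral vectors $u_i$ which are arbitrarily close to the ray through $u$.

Then $a(u_i)<1/(n_0+1)$. So each $u_i$ is a multiple of $\ord_{E_i}$ for some $E_i\in\mathcal E$. Take $S=\{E_i\}$ and use the convexity of $a_S$.

\smallskip
\emph{Step 2. For every $\eta>0$ there is $S$ such that $a_S(u)\le\eta\ell(u)$ for all quasi-monomial $u$ with $a(u)=0$.}

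The lc places of $\Theta$ with $\ell=1$ form a finite complex of simplices. By Step 1 and Lemma \ref{cont}, the normalized valuations in question form a closed subset of this complex.

If $a_S(u)=0$ at a point $u$ of the complex, then $a_S\le\eta$ in a neighbourhood of $u$. Indeed, $a_S$ is convex and at most one on every simplex containing $u$. The assertion follows by compactness.

\smallskip
\emph{Step 3. The general case.}

Let $v$ be nontrivial with $a(v)=0$, and let $S$ be as in Step 2. Let $B_S$ be the smallest boundary on $F_S$ which contains the strict transform of $\Delta|_F$ and has coefficient one along $S$. Run a $-(K_{F_S}+B_S)$-MMP. It ends with a $\Q$-factorial lc pair $(F',B')$ such that $F'$ is klt and $-(K_{F'}+B')$ is semiample.

The complements in the definition of $a_S$ correspond to the members of $|-(K_{F'}+B')|_\Q$ which keep the pair lc. Therefore
\[
a_S=\ell_{F',B'} .
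\]
For $D\in|L+\tau H|_\Q$, let $(F',B_D)$ be crepant to $(F,(\Delta+D)|_F)$. By \eqref{eq-small}, we have $B_D\ge\frac12B'$ when $\tau$ is small. For every valuation $x$,
\begin{equation}\label{eq-rho}
\ell_{F',0}(x)=a(x)+\rho(x),\qquad\text{where }\ \rho(x)=\lim_{\tau\to0}\inf_Dx(B_D).
\end{equation}

Let $U\subset F'$ be an affine open set containing the centre of $v$. Put $\mathfrak a_m=\{h\in\cO(U)\mid v(h)\ge m\}$, so that $v(\mathfrak a_\bullet)=1$. Suppose that $x$ has a centre on $U$ and $x(\mathfrak a_\bullet)=1$. Then $x\ge v$ on $\cO(U)$. Hence $x(P)\ge v(P)$ for every prime divisor $P$ on $F'$. By \eqref{eq-rho},
\begin{equation}\label{eq-compare}
\ell_{F',0}(x)-\ell_{F',0}(v)\ \ge\ a(x)+\tfrac12\bigl(x(B')-v(B')\bigr)\ \ge\ 0 .
\end{equation}
So $v$ computes the log canonical threshold of $\mathfrak a_\bullet$ on $U$.

By Xu's theorem \cite[Theorem 1.1]{Xu}, a finite log canonical threshold of a graded sequence on a klt variety is computed by a quasi-monomial valuation. Let $u$ be one, with $u(\mathfrak a_\bullet)=1$. Then $\ell_{F',0}(u)=\ell_{F',0}(v)$. By \eqref{eq-compare}, $a(u)=0$, and $u(P)=v(P)$ for every component $P$ of $B'$. In particular $a_S(u)=a_S(v)$.

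The negative part of $B_{D_1}$ is supported on $B'$, so $u(B_{D_1})\ge v(B_{D_1})$. With $c$ as in \ref{val}, this gives
\[
c\,\ell(u)\le\ell_{F',B_{D_1}}(u)\le\ell_{F',B_{D_1}}(v)\le\ell(v).
\]
Therefore
\[
a_w(v)\le a_S(v)=a_S(u)\le\eta\ell(u)\le\eta\ell(v)/c .
\]
Since $\eta$ is arbitrary, $a_w(v)=0$.
\end{proof}

\begin{cor}\label{extrapolate}
Let $N>0$. For all sufficiently small $\tau>0$ we have
\[
\ell-\sigma_\tau-N\tau a_w\ge\tfrac12c\tau\ell .
\]
\end{cor}

\begin{proof}
Put $\eta=c/(2N)$. We claim that $a_w\le\eta\ell+Ca$ for some constant $C$.

Otherwise there are $v_j$ with $\ell(v_j)=1$, $a(v_j)\to0$ and $v_j(\Theta)\le1-\eta$. Let $v\in\cK$ be a cluster point. By continuity, $\sigma(v)=1$ and $v(\Theta)\le1-\eta$. Since $\sigma\le\ell\le1$ on $\cK$, we get $\ell(v)=1$. So $a(v)=0$ and $a_w(v)\ge\eta$, contrary to Proposition \ref{places}.

Now take $\tau$ with $N\tau C\le1-\tau$ and use \eqref{eq-slack}.
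\end{proof}

\section{Extension to the total space}\label{sec-proof}

For rational $\beta>0$ put
\[
\cG_\beta=f_*\bigl(\cO_X(nL)\otimes\mJ(X,\Delta;\|(n+1)L+\beta H\|)\bigr)\subset f_*\cO_X(nL).
\]
Lemma \ref{vanishing} applies to these sheaves.

\begin{prop}\label{inGV}
The section $w$ lies in the generic stalk of $\cG_\beta$ for every $\beta>0$.
\end{prop}

\begin{proof}
Let $\beta_0$ be the infimum of the $\beta$ for which this holds.

First, $\beta_0$ is finite. For large $b$ the sheaf $f_*\cO_X(nL+bH)$ is globally generated, so $n\sigma_{b/n}(v)\le v(w)$. Also $\sigma_1\le(1-c)\ell$. Write
\[
(n+1)L+(b+1)H=(nL+bH)+(L+H).
\]
Lemma \ref{cont} gives $\beta_0\le b+1$.

Next we claim that
\begin{equation}\label{eq-slope}
\sigma_{\tau'}(v)\le v(\Theta)\qquad\text{for all $v$ and all }\tau'>\beta_0/n .
\end{equation}
Choose $\beta>\beta_0$ and $k$ such that $b_k=\lceil k^2\beta\rceil+g$ satisfies $b_k/k^2<n\tau'$. Let $\nu:X_k\to X$ be the base change of $[k]:A\to A$. The pullback of $F$ to $X_k$ is a disjoint union of $k^{2g}$ copies of $F$.

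By Lemma \ref{vanishing}(1), on each copy $w$ lies in the $\bar K$-span of the global sections of $\nu^*(nL)+b_kH$. So a general such section $s$ satisfies $v(s)\le v(w)$ on each copy. The divisor $k^{-2g}\nu_*\Div(s)$ therefore has value at most $v(w)$. Its class differs from that of $n(L+\tau'H)$ by the pullback of an ample class on $A$. Adding an effective $\Q$-divisor from $A$ proves \eqref{eq-slope}.

Fix an integer $N\geq1$. Take a small rational $\tau>0$ and put $t=N\tau<1$. For $\tau'>\beta_0/n$ consider
\[
(n-t)(L+\tau'H)+(1+t)(L+\tau H).
\]
By \eqref{eq-slope}, its asymptotic order along $v$ is at most $(n-t)v(\Theta)+(1+t)\sigma_\tau(v)$. Corollary \ref{extrapolate} gives
\begin{align*}
v(w)+\ell(v)&-(n-t)v(\Theta)-(1+t)\sigma_\tau(v)\\
&=(1+t)\bigl(\ell(v)-\sigma_\tau(v)\bigr)-t\,a_w(v)\ \ge\ \tfrac12c\tau\ell(v).
\end{align*}
By Lemma \ref{cont}, $\beta_0\le(n-t)\tau'+(1+t)\tau$. Let $\tau'$ tend to $\beta_0/n$. We obtain
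\[
\beta_0\le\frac{n(1+t)\tau}t\le\frac{2n}N .
\]
Since $N$ is arbitrary, $\beta_0=0$.
\end{proof}

Sections with different twists cannot be added. The next lemma replaces a sum of sections by a weighted sum of their divisors.

\begin{lem}\label{weights}
Suppose that $w=s_1+\dots+s_j$ on $F$, with $0\neq s_i\in H^0(F,nL)$. Then there are rational numbers $r_i\ge0$ with $\sum r_i=1$ such that $\frac1n\sum r_i\Div(s_i)$ is a complement.
\end{lem}

\begin{proof}
Fix a log resolution of $\Delta|_F+\sum\Div(s_i)$. Log canonicity of $(F,\Delta|_F+\frac1n\sum r_i\Div(s_i))$ is a finite system of non-strict rational linear inequalities in the $r_i$. By compactness, it suffices to solve this system with $\sum r_i=\theta$ for every rational $0<\theta<1$.

The pair $(F,\Delta|_F+\theta\Theta)$ is of Fano type. By \cite[Theorem 1.2]{SS}, its general reductions are globally $F$-regular. Take one, and take $e$ sufficiently divisible. Then $(F,\Delta|_F)$ has a splitting given by a section of $(p^e-1)L$ of the form $s\,w^m$, where $m=(p^e-1)\theta/n$.

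Expand $w^m$ into monomials. The constant obtained by evaluating the associated map at $1$ is additive in the section. So it is nonzero for some $s\prod s_i^{m_i}$ with $\sum m_i=m$. After scaling, this section is a splitting.

By \cite[Theorem 3.3]{HW}, the numbers $r_i=nm_i/(p^e-1)$ satisfy the inequalities on the reduction. These are the same inequalities as in characteristic zero.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main}]
We keep the reduction made in \ref{setup}. By Lemma \ref{vanishing}(2) and Proposition \ref{inGV}, $w$ lies in the generic stalk of a GV-subsheaf of $f_*\cO_X(nL)$. By Theorem \ref{twisted}(2), it is a $K$-linear combination of nonzero sections
\[
s_i\in H^0\bigl(X,\cO_X(nL)\otimes f^*\alpha_i\bigr),\qquad\alpha_i\in\hat A .
\]
Lemma \ref{weights} gives an effective $\Q$-divisor
\[
D=\frac1n\sum r_i\Div(s_i)\equiv L
\]
such that $(X,\Delta+D)$ is lc along the generic fibre.

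We show that this pair is lc everywhere. Suppose that it is not lc at a point $x$. Then $(X,\Delta+(1-\eta)D)$ is not klt at $x$ for some rational $0<\eta<1$. For $0<\beta\ll1$ put
\[
\mathcal I=f_*\mJ\bigl(X,\Delta+(1-\eta)D;\|\eta L+\beta H\|\bigr)\subset\cO_A .
\]
This ideal vanishes at $f(x)$. It is nonzero, because $(X,\Delta+(1-\eta)D+\eta D_{\beta/\eta})$ is klt along the generic fibre.

By Lemma \ref{vanishing}(2) with $N=0$, the ideal $\mathcal I$ is a GV-sheaf. So $H^0(A,\mathcal I\otimes\alpha)\ne0$ for some $\alpha\in\hat A$. But a nonzero section of $\alpha$ vanishes nowhere. This is a contradiction.

Thus $(X,\Delta+D)$ is lc and $K_X+\Delta+D\equiv0$. By abundance for numerically trivial lc pairs \cite[Theorem 1.2]{Go}, we have $K_X+\Delta+D\sim_\Q0$.
\end{proof}

\section{Applications and examples}\label{sec-app}

\begin{cor}
Let $X$ be a smooth complex projective variety of dense globally $F$-split type. Assume that the geometric generic fibre of its Albanese morphism is of Fano type, or that $h^1(X,\cO_X)\ge\dim X-1$. Then $X$ is of Calabi--Yau type.
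\end{cor}

\begin{proof}
The Albanese morphism commutes with general reduction. By \cite[Theorems 1.1 and 1.2]{Ej}, it is therefore surjective with connected fibres. The first case is Theorem \ref{main}.

In the second case the general fibre has dimension at most one. If it is $\mathbb P^1$, we are in the first case. Otherwise $X$ is not uniruled, so $K_X$ is pseudo-effective \cite{BDPP}. By Lemma \ref{transfer}, $-K_X$ is pseudo-effective too. Hence $K_X\equiv0$, and so $K_X\sim_\Q0$.
\end{proof}

\begin{cor}
Let $X$ be a smooth complex projective variety. Let $(X,\Delta)$ be a klt pair of dense globally $F$-split type with $-(K_X+\Delta)$ nef. Assume that the general fibre of the maximal rationally connected fibration, with the restricted boundary, is of Fano type. Then $(X,\Delta)$ is of Calabi--Yau type.
\end{cor}

\begin{proof}
By \cite[Theorem 1.1]{MW}, after a finite \'etale cover the fibration is locally constant for the pair, over a base with numerically trivial canonical class. By the Beauville--Bogomolov decomposition we may assume that the base is $A\times Z$, where $Z$ is simply connected and $K_Z\sim0$.

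The monodromy then factors through $\pi_1(A)$. So the cover is $X_A\times Z$, with boundary pulled back from $X_A$, and $X_A$ is fibred over $A$ with the same fibre. Frobenius splittings pass to \'etale covers and to the factor $X_A$. Theorem \ref{main} applies to $X_A\to A$. Finally, average the resulting boundary over a Galois closure of the cover and descend it to $X$.
\end{proof}

\begin{ex}
Let $A$ be an elliptic curve, $\mathcal V$ the non-split extension of $\cO_A$ by $\cO_A$, and $X=\mathbb P(\mathcal V)$. The conclusion of Proposition \ref{approx} holds, since $-K_X+\tau H$ is ample. So Sections \ref{sec-van} and \ref{sec-fibre} and Proposition \ref{inGV} apply.

However, $\mathcal V=f_*\cO_X(1)$ is a GV-sheaf with $\mathcal V^{\mathrm{tw}}=\cO_A$, and $Q(\mathcal V)\simeq\C[t]/(t^2)$. Thus it is the conclusion of Theorem \ref{twisted}(2) that fails for the surface of Section 1.
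\end{ex}

\begin{ex}
Let $A$ be an elliptic curve, let $\alpha\in\hat A$ have infinite order, and let $X=\mathbb P(\cO_A\oplus\alpha)$. Then $X$ is $F$-split at every general ordinary reduction of $A$, and $V^0(\cO_X(1))=\{\cO_A,\alpha^{-1}\}$. So, in contrast to the case of canonical bundles, the translates in Theorem \ref{twisted}(1) need not be torsion translates. For this reason Lemma \ref{weights} cannot be replaced by passing to an \'etale cover.
\end{ex}

Theorem \ref{twisted} places no condition on the fibres, which suggests the following question.

\begin{que}
Does Theorem \ref{main} remain true if $(F,\Delta|_F)$ is only assumed to be of Calabi--Yau type?
\end{que}

\end{document}
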